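\documentclass[a4paper]{article}
\usepackage[top=2cm,bottom=2cm,left=2cm,right=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[title]{appendix}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\NNG}{\mathrm{NNG}}
\title{The least loss of predictability in a causal Newton-Schr\"odinger dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nonunitary Newtonian Gravity replaces the Newton-Schr\"odinger equation by a linear dynamics of $N$ replicas of the system, and has been argued to be causal because of its spontaneous state reduction. It is shown here that the implication goes the opposite way, with sharp constants. Every causal $N$-replica theory that follows the Newton-Schr\"odinger equation must turn pure states into mixed ones, and at leading order Nonunitary Newtonian Gravity does so as little as possible. For each $N\ge2$, the least loss of predictability at short times is $\kappa^2t^2/(N-1)$, with $\kappa$ an explicit gravitational energy. At a fixed time and for large $N$ it is $\beta_t/N$ for generic initial states, where $\beta_t$ is the squared Hilbert-Schmidt norm of the antilinear part of the linearized flow. For a heavy lump, the best visibility of the Newton-Schr\"odinger phase is found for all $N$ and all times, and the model attains it asymptotically along the whole reduction process.
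\end{abstract}

\section{Introduction}

Relativistic causality forbids faster-than-light messages, and Quantum Mechanics (QM) respects this prohibition, in spite of entanglement, because its dynamics is linear. Gisin \cite{Gisin} and Polchinski \cite{Polchinski} found that the nonlinear corrections considered by Weinberg \cite{Weinberg} can turn an EPR pair into a telegraph. Simon, Bu\v{z}ek and Gisin \cite{Simon} then showed that, given the usual kinematics and measurement rules, the no-signaling condition forces any evolution to be linear and completely positive.

The issue becomes concrete with gravity. If the Newtonian potential is generated by the mean mass density, the wave function obeys the nonlinear Newton-Schr\"odinger (N-S) equation \cite{Diosi,Penrose}, which allows signaling when combined with the projection postulate \cite{Bahrami}. One remedy is to change the way in which measurements enter the nonlinear term \cite{Polchinski,Kent,Kaplan,Gruca,Miki}. Another is to add noise until the averaged state evolves linearly \cite{Nimm}, and several bounds are known on the noise required by a classical mediator of gravity \cite{Kafri,Tilloy,Oppenheim,Fabiano}. With this second remedy, however, the averaged state no longer follows the N-S equation.

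A third remedy is Nonunitary Newtonian Gravity (NNG) \cite{DFM02,DFM04}. The body is accompanied by $N-1$ hidden replicas, the $N$ copies attract each other, and the hidden ones are traced out. The N-S equation is recovered as $N\to\infty$, while for finite $N$ pure states become mixed. De Filippo \cite{DeFilippo} and Maimone, Scelza and Naddeo \cite{MSN} argued that the model does not signal. Ref.~\cite{MSN} compares, by orders of magnitude and for $N=2$, the reduction time with the time needed to deflect a probe in one EPR experiment. It also suggests that some loss of predictability is the necessary price of causality, but does not prove or quantify this.

In the present work we determine that price. After checking that NNG is causal for every $N$ and every protocol, we consider \emph{all} causal theories with $N$ replicas. These need not be Hamiltonian or Markovian, and may contain further hidden fields or noises. We bound from below the loss of predictability in any such theory that follows the N-S equation, and we show that NNG meets the bound in three regimes: short times at any $N$, fixed times at large $N$, and, for a heavy lump, the times of order $\sqrt N$ on which the reduction is completed.

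Some related results should be recalled. That phase conjugation requires noise is known from Caves' theory of linear amplifiers \cite{Caves} and from the universal NOT gate \cite{BHW}. Our basic inequality applies this idea to the derivative of a nonlinear flow, and is akin to the Cram\'er-Rao bound of Yuen and Lax \cite{YuenLax}. State discrimination gives lower bounds on the number of copies needed to simulate nonlinear equations \cite{ChildsYoung,Brustle,Ameri}, and exact channel optima have been computed for a few prescribed inputs of a fluid flow \cite{Flow}. To our knowledge, none of these works identifies the least error for a whole mean field flow, or a dynamics attaining it. On the other side, the $1/N$ correction for the particular Hamiltonian of NNG is given by Bogoliubov theory \cite{LNS,MPP,BPPS}, which we use. What is new is that no other causal theory does better.

The paper is arranged as follows. Section 2 introduces the model and the quantities entering the bounds. Section 3 treats EPR experiments and defines the class of causal theories. Section 4 contains the main results, and Section 5 discusses their scope. The longer proofs are collected in the Appendices.

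\section{Replicas and the Newton-Schr\"odinger limit}

Set $\hbar=1$. The center of mass of a body of mass $M$ is described in $\cH=L^2(\mathbb R^3)$, with $h=-\nabla^2/2M$. Two replicas interact through
\begin{equation*}
w(x)=-G\iint\frac{n(\xi)\,n(\xi')}{|x+\xi-\xi'|}\,d\xi\,d\xi' ,
\end{equation*}
where $n$ is a bounded mass density of compact support. The point mass, $w=-GM^2/|x|$, is allowed too. In both cases $w$ is even and $w^2\le C(1-\nabla^2)$. The N-S equation is
\begin{equation}
i\dot\phi_t=h_{\phi_t}\phi_t,\qquad h_\phi=h+w*|\phi|^2,\qquad \phi_0=\psi . \label{NS}
\end{equation}
Let $X$ be the set of normalized wave functions in the Sobolev space $H^1$, with the $H^1$ distance. Eq.~(\ref{NS}) has a global solution for every $\psi\in X$ \cite{Cazenave}. The solution depends smoothly on $\psi$, since the nonlinearity is a bounded real-trilinear map on $H^1$.

In NNG the initial \emph{metastate} is $\psi^{\otimes N}$, and the physical state at time $t$ is
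\begin{equation}
\rho^{\NNG}_t(\psi)=\Tr_{2,\dots,N}\Big[e^{-itH_N}|\psi^{\otimes N}\rangle\langle\psi^{\otimes N}|e^{itH_N}\Big],\qquad
H_N=\sum_{i=1}^Nh_i+\frac1{N-1}\sum_{i<i'}w(x_i-x_{i'}). \label{NNG}
\end{equation}
We measure the \emph{predictability loss} of a density matrix by
\begin{equation*}
\delta(\rho)=1-\|\rho\|=\min_{\|f\|=1}\big(1-\langle f|\rho|f\rangle\big).
\end{equation*}
This is the probability of error in guessing the outcome of the most predictable complete measurement. It vanishes only for pure states, and $\delta\le1-\Tr\rho^2\le2\delta$.

Two quantities built from Eq.~(\ref{NS}) alone will control $\delta$. Put $u_\psi=w*|\psi|^2$ and $\bar u=\int u_\psi|\psi|^2$. The first quantity is the energy $\kappa$ defined by
\begin{equation}
\kappa(\psi)^2=\iint\big[w(x-y)-u_\psi(x)-u_\psi(y)+\bar u\big]^2|\psi(x)|^2|\psi(y)|^2\,dx\,dy . \label{kappa}
\end{equation}
It is always positive. Indeed, let $g=g_0|\psi|^2\neq0$, with $g_0$ real and bounded and $\int g=0$. Integrating the bracket against $g(x)g(y)$ gives $\int g\,(w*g)$, which is negative because the Fourier transform of $w$ is negative almost everywhere.

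For the second quantity, change $\psi$ into $\psi_z=(\psi+ze)/\|\psi+ze\|$, with $e\perp\psi$ and $z\in\mathbb C$. To first order, the change of $\phi_t$ orthogonal to $\phi_t$ has the form $zA_te+\bar zB_te$, with $A_t$ linear and $B_t$ antilinear. Both extend to bounded operators on $\psi^\perp$ (Appendix \ref{appC}). We define
\begin{equation}
\beta_t(\psi)=\|B_t\|^2_{\HS}=\sum_\alpha\|B_te_\alpha\|^2 , \label{beta}
\end{equation}
where $\{e_\alpha\}$ is an orthonormal basis of $\psi^\perp$. For a linear Schr\"odinger equation $B_t$ would vanish.

We shall also use the \emph{heavy lump} idealization of Refs.~\cite{DFM02,MSN}. The kinetic energy is dropped, and the body occupies $d$ orthonormal localized states $|j\rangle$ with pair energies $w_{jl}$. Write $p_l=|\psi_l|^2$ and $\nu=N-1$ and, for a given pair of sites $j\ne k$, put $v_l=w_{jl}-w_{kl}$. The hidden replicas are then independently distributed over the sites, so that the coherence between $j$ and $k$ is
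\begin{equation}
\rho^{\text{N-S}}_{jk}=\psi_j\bar\psi_k\,e^{-it\,v\cdot p},\qquad
\rho^{\NNG}_{jk}=\psi_j\bar\psi_k\Big(\sum_lp_l\,e^{-itv_l/\nu}\Big)^{\nu}. \label{lump}
\end{equation}
For two sites at distance $\ell$ one has $v=(-\Delta,\Delta)$, where $\Delta=w(\ell)-w(0)$ is Penrose's gravitational energy of the superposition \cite{Penrose}.

\section{Analysis of a general EPR situation}

Consider a sender $S$ and a receiver $R$, so far apart that their mutual attraction can be neglected. Let $\Omega$ be any metastate on $\cH_S^{\otimes N}\otimes\cH_R^{\otimes N}$. The sender may perform any sequence of operations and measurements on the replicas of $S$, including the hidden ones. Summed over the outcomes, and together with the self-gravity of $S$, these give a trace-preserving map $\mathcal E_S$. Any outcome of the receiver's experiment, with its lumps and probes, is represented by a positive operator $E_R$ on $\cH_R^{\otimes N}$. Its probability is
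\begin{equation}
\Tr\big[(\mathcal E_S\otimes\mathrm{id})(\Omega)\,(1\otimes E_R)\big]=\Tr\big[\Omega\,(1\otimes E_R)\big], \label{nosig}
\end{equation}
whatever the sender does. Thus NNG does not signal, for any $N$, any masses and any duration of the experiment. This is the ordinary no-signaling theorem applied to the enlarged system, and state reduction plays no part in it.

It does matter that measurements act on the metastate in the ordinary way. Suppose instead that the state left by the sender's measurement were replicated anew, as one does after a complete preparation \cite{DFM04}. Take a heavy lump on two sites $\pm$, maximally entangled with the sender's qubit. One measurement leaves the lump in $|+\rangle$ or $|-\rangle$, and then $\rho_{+-}=0$ at all times. Another leaves it, with equal probabilities, in $\sqrt p\,|+\rangle+\sqrt q\,|-\rangle$ or in $\sqrt q\,|+\rangle-\sqrt p\,|-\rangle$, where $p+q=1$. By Eq.~(\ref{lump}), the receiver would then have on average
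\begin{equation}
\rho_{+-}=i\sqrt{pq}\;\mathrm{Im}\Big[\cos\frac{\Delta t}{\nu}+i(p-q)\sin\frac{\Delta t}{\nu}\Big]^{\nu}
=i\sqrt{pq}\,(p-q)\,\Delta t+O(t^3). \label{reset}
\end{equation}
For every $N\ge2$ this is a signal of first order in $t$, whereas the reduction is of second order. State reduction by itself therefore does not protect causality.

We now turn Eq.~(\ref{nosig}) into a requirement. An \emph{$N$-replica theory} is any rule that, for each $t$, assigns a density matrix on $\cH$ to each unit vector of the symmetric subspace $\mathcal S_N\subset\cH^{\otimes N}$. A body prepared in $\psi$ is represented by $\psi^{\otimes N}$. We call the theory \emph{causal} if it passes the test that NNG has just passed: metastates obey the kinematics and the measurement rules of QM, and no measurement on a distant metasystem changes the averaged output. As usual, the same is required in the presence of a noninteracting spectator, which must be left unchanged when it is initially uncorrelated with the body.

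The argument of Ref.~\cite{Simon} then applies, with $\mathcal S_N$ as the state space. Any two ensembles with the same density matrix can be prepared at a distance, so the rule extends to a positive linear map $\Lambda_t$. The rule for body and spectator is linear for the same reason. It agrees with $\Lambda_t\otimes\mathrm{id}$ on product states, hence on all states, and so $\Lambda_t$ is completely positive. By Stinespring's theorem, every causal $N$-replica theory has the form
\begin{equation}
\rho_t(\psi)=\Tr_{\mathcal K}\Big[V_t|\psi^{\otimes N}\rangle\langle\psi^{\otimes N}|V_t^\dagger\Big], \label{channel}
\end{equation}
where $V_t:\mathcal S_N\to\cH\otimes\mathcal K$ is an isometry and $\mathcal K$ is an auxiliary Hilbert space. Conversely, any rule of this form satisfies Eq.~(\ref{nosig}). From now on only Eq.~(\ref{channel}) is used.

\section{Predictability loss}

Our tool is an inequality that holds exactly for every $N$. Fix $t$ and $\psi$, and write $\rho=\rho_t(\psi)$. Let $e_1,\dots,e_r$ be orthogonal to $\psi$, with Gram matrix not exceeding the identity. Let $\partial_\alpha\rho$ be the complex derivative $\partial_z\rho_t(\psi_z)$ at $z=0$ in the direction $e=e_\alpha$. For any unit vector $f$, put $Q=1-|f\rangle\langle f|$ and
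\begin{equation*}
a_\alpha=Q\,(\partial_\alpha\rho)f,\qquad b_\alpha=Q\,(\partial_\alpha\rho)^\dagger f .
\end{equation*}
Let $\mu\ge0$ be the least eigenvalue of the Gram matrix of the $a_\alpha$. Then \emph{every causal $N$-replica theory satisfies}
\begin{equation}
\sum_{\alpha=1}^r|b_\alpha\rangle\langle b_\alpha|\le(N-\mu)\,Q\rho Q . \label{basic}
\end{equation}
(The proof is in Appendix \ref{appA}.) If $f$ is a leading eigenvector of $\rho$, the trace of Eq.~(\ref{basic}) reads
\begin{equation}
\sum_{\alpha=1}^r\|b_\alpha\|^2\le(N-\mu)\,\delta(\rho). \label{trace}
\end{equation}
For the N-S equation itself, with $f=\phi_t$, one would have $a_\alpha=A_te_\alpha$, $b_\alpha=B_te_\alpha$ and $\delta=0$. So it is the antilinear part of the flow that a causal theory can reproduce only by mixing the state. We now draw three consequences, none of which assumes anything about the derivatives of $\rho_t(\psi)$.

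\begin{itemize}\item \emph{Short times, any $N$.}\end{itemize}

\emph{Let $N\ge2$. Suppose that a causal $N$-replica theory obeys the N-S equation to first order in time, that is,}
\begin{equation}
\rho_t(\psi)=P-it\,[h_\psi,P]+o(t),\qquad P=|\psi\rangle\langle\psi|, \label{first}
\end{equation}
\emph{in trace norm, for each normalized $\psi\in H^2$. NNG is one such theory. Then, for every normalized $\psi\in H^2$,}
\begin{equation}
\liminf_{t\to0}\frac{\delta\big(\rho_t(\psi)\big)}{t^2}\;\ge\;\frac{\kappa(\psi)^2}{N-1}\;=\;\lim_{t\to0}\frac{\delta\big(\rho^{\NNG}_t(\psi)\big)}{t^2}. \label{short}
\end{equation}
(The proof is in Appendix \ref{appB}.) Since $\kappa>0$, no such state stays pure in any of these theories.

For a rigid body in two sharply localized packets with weights $p$ and $q$, Eq.~(\ref{kappa}) gives $\kappa=2pq\Delta$. A uniform sphere of radius $R$ has $\Delta=GM^2(6/5R-1/\ell)$ for $\ell\ge2R$. Hence $1/\Delta$ is of the order of the reduction time $\tau_g\sim R/GM^2$ used in Ref.~\cite{MSN}. For $N=2$, this time scale is thus imposed on the onset of reduction by causality and Eq.~(\ref{first}), independently of the Hamiltonian (\ref{NNG}).

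\begin{itemize}\item \emph{Fixed time, large $N$.}\end{itemize}

\emph{Fix $t$. For each $N$ let $\rho_N$ be the output of a causal $N$-replica theory, and suppose that $\rho_N(\psi)\to|\phi_t\rangle\langle\phi_t|$ in trace norm for every $\psi\in X$, at any rate. Then}
\begin{equation}
\limsup_{N\to\infty}N\,\delta\big(\rho_N(\psi)\big)\ge\beta_t(\psi) \label{generic}
\end{equation}
\emph{for all $\psi$ outside a meager subset of $X$. If the convergence is uniform on compact sets, then for every $\psi\in X$ and every neighborhood $O$ of $\psi$}
\begin{equation}
\liminf_{N\to\infty}\;\sup_{\psi'\in O}N\,\delta\big(\rho_N(\psi')\big)\ge\beta_t(\psi). \label{minimax}
\end{equation}
\emph{On the other hand, for every $\psi\in X$, NNG satisfies}
\begin{equation}
\lim_{N\to\infty}N\,\delta\big(\rho^{\NNG}_t(\psi)\big)=\lim_{N\to\infty}N\big(1-\langle\phi_t|\rho^{\NNG}_t(\psi)|\phi_t\rangle\big)=\beta_t(\psi). \label{attain}
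\end{equation}
(The proofs are in Appendix \ref{appC}.) A meager set is a countable union of nowhere dense sets, and by Baire's theorem it contains no nonempty open set. Therefore no causal theory improves on NNG throughout an open set of initial states, however small. Eq.~(\ref{minimax}) also holds with $\delta$ replaced by the infidelity $1-\langle\phi_t|\rho_N|\phi_t\rangle$, and in that form it needs no assumption of convergence.

Exceptional states in Eq.~(\ref{generic}) cannot be excluded. A theory may first test whether the metastate is $\psi_*^{\otimes N}$, for one chosen $\psi_*$, output the exact solution if it is, and run NNG otherwise. This is the superefficiency familiar from statistics, and Eq.~(\ref{minimax}) is modeled on the local minimax bounds used there \cite{Vaart}.

\begin{itemize}\item \emph{The whole reduction process.}\end{itemize}

Consider a heavy lump, and causal theories that do not displace it, so that $\rho_{ll}=p_l$ for all $l$ and all $\psi$. For a pair of sites $j\neq k$, define the visibility $\cV$ of the N-S phase by
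\begin{equation*}
\rho_{jk}(\psi)=\psi_j\bar\psi_k\,e^{-it\,v\cdot p}\;\cV(\psi).
\end{equation*}
The N-S equation has $\cV=1$. Let $\langle\cV\rangle$ be the average of $\cV$ over independent uniform phases of the $\psi_l$ and over the populations, distributed as $\pi(p)\,dp$. Here $dp$ is the uniform probability measure on the simplex, and $\pi$ is any continuous probability density, which may be as narrow as we like. Let $\mathcal M(m|p)=\nu!\prod_lp_l^{m_l}/m_l!$ be the multinomial law of the occupation numbers $m$ of $\nu$ replicas.

\emph{For every $N\ge2$ and every $t$, the maximum of $|\langle\cV\rangle|$ over all these theories is}
\begin{equation}
\cV_{\max}=\sum_m\Big|\int dp\;\pi(p)\,\mathcal M(m|p)\,e^{it\,v\cdot p}\Big| . \label{vmax}
\end{equation}
\emph{If $t=s\sqrt{N-1}$ with $s$ fixed, then for every pair of sites}
\begin{equation}
\lim_{N\to\infty}\cV_{\max}=\lim_{N\to\infty}\langle\cV^{\NNG}\rangle=\int dp\;\pi(p)\,e^{-s^2\sigma^2(p)/2},\qquad
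\sigma^2(p)=\sum_lp_lv_l^2-(v\cdot p)^2 . \label{gauss}
\end{equation}
(The proof is in Appendix \ref{appD}.) For two equally populated sites $\sigma=\Delta$. No causal theory can then follow the N-S phase for much longer than $\sqrt N/\Delta$, and NNG realizes the best possible decay curve. For the grain of sand considered in Ref.~\cite{MSN}, with $\tau_g\sim10^{-10}$\,s, following the phase for one second requires $N$ of order $10^{20}$.

\section{Conclusions}

We have shown that, among theories with finitely many replicas, causality and the N-S equation together force a definite amount of state reduction. NNG produces exactly this amount at leading order, as expressed by Eqs.~(\ref{short}), (\ref{generic})--(\ref{attain}) and (\ref{gauss}). This proves the suggestion of Ref.~\cite{MSN} in a quantitative form, and reverses the explanation offered there: the absence of signals comes from linearity in the space of the replicas, and the reduction is its consequence.

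The bounds concern theories of the form (\ref{channel}). They do not apply to proposals that keep a nonlinear term and alter its relation to measurements \cite{Polchinski,Kent,Kaplan,Gruca,Miki}, where the dynamics has access to the local state itself rather than to finitely many copies of it. Nothing has been claimed about communication between Everett branches, or about the empirical adequacy of NNG. For a moving body, the exact optimum when both $N$ and $t$ are finite remains open.

Finally, apart from the positivity of $\kappa$, the proofs use no property of $w$ other than its evenness and the bound $w^2\le C(1-\nabla^2)$. They therefore cover the general Hartree equation. Since any deterministic quantum algorithm acting on $N$ copies of the initial state has the form (\ref{channel}), they also show that for this equation the interacting-copies construction, on which the algorithm of Ref.~\cite{Lloyd} is based, has the least infidelity at order $1/N$.

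\begin{appendices}
\numberwithin{equation}{section}

\section{Proof of Eq.~(\ref{basic})}\label{appA}

Put $\Psi=V_t\psi^{\otimes N}$. For $c\in\mathbb C^r$ let $e=\sum_\alpha c_\alpha e_\alpha$ and
\begin{equation*}
\Psi_c=V_t\sum_{i=1}^N\psi^{\otimes(i-1)}\otimes e\otimes\psi^{\otimes(N-i)} .
\end{equation*}
The $N$ terms are orthogonal, so $\|\Psi_c\|^2=N\|e\|^2\le N|c|^2$. The vector $(\psi+ze)^{\otimes N}$ is holomorphic in $z$, and its norm is $1+O(|z|^2)$. Eq.~(\ref{channel}) therefore gives
\begin{equation*}
\sum_\alpha c_\alpha\,\partial_\alpha\rho=\Tr_{\mathcal K}|\Psi_c\rangle\langle\Psi| .
\end{equation*}
For $g\in\cH$ and $\Theta\in\cH\otimes\mathcal K$, write $\Theta^g=(\langle g|\otimes1)\Theta\in\mathcal K$. Then $\|\Psi^g\|^2=\langle g|\rho|g\rangle$, and for $g\perp f$
\begin{equation}
\sum_\alpha c_\alpha\langle g|a_\alpha\rangle=\langle\Psi^f|\Psi_c^g\rangle,\qquad
\sum_\alpha c_\alpha\langle b_\alpha|g\rangle=\langle\Psi^g|\Psi_c^f\rangle . \label{two}
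\end{equation}
Sum the squared modulus of the first identity over an orthonormal basis of $f^\perp$. Since $\|\Psi^f\|\le1$, we get
\begin{equation*}
\mu|c|^2\le\Big\|\sum_\alpha c_\alpha a_\alpha\Big\|^2\le\sum_g\|\Psi_c^g\|^2=\|\Psi_c\|^2-\|\Psi_c^f\|^2 .
\end{equation*}
Hence $\|\Psi_c^f\|^2\le(N-\mu)|c|^2$. The second identity in Eq.~(\ref{two}) now yields
\begin{equation*}
\Big|\sum_\alpha c_\alpha\langle b_\alpha|g\rangle\Big|^2\le(N-\mu)\,|c|^2\,\langle g|\rho|g\rangle .
\end{equation*}
Maximizing over unit vectors $c$ gives $\sum_\alpha|\langle b_\alpha|g\rangle|^2\le(N-\mu)\langle g|\rho|g\rangle$ for all $g\perp f$, which is Eq.~(\ref{basic}).

\section{Proof of Eq.~(\ref{short})}\label{appB}

Here $Q=1-P$. Let $K$ be the function $(Q\otimes Q)\big[\psi(x)w(x-y)\psi(y)\big]$. Each projection subtracts a mean with respect to $|\psi|^2$, so $\|K\|_{L^2}=\kappa$. As an integral operator, $K$ acts on $\bar e$, for $e\perp\psi$, by $K\bar e=Q\,[w*(\psi\bar e)]\,\psi$, and it annihilates $\bar\psi$.

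\emph{Lower bound.} Choose orthonormal vectors $e_1,\dots,e_r\in H^2\cap\psi^\perp$ and set
\begin{equation}
\psi(z)=\frac{\psi+\sum_\alpha z_\alpha e_\alpha}{\sqrt{1+|z|^2}},\qquad z\in\mathbb C^r . \label{chart}
\end{equation}
Evaluate the remainder in Eq.~(\ref{first}) at $\psi(z)$ and multiply it by $(1+|z|^2)^N$. Because $N\ge2$, the result is a polynomial in $z$ and $\bar z$ of degree at most $2N$, with trace-class coefficients. These coefficients are fixed linear combinations of its values at finitely many points, so they are all $o(t)$. We may therefore differentiate Eq.~(\ref{first}) at $z=0$. With $W_\alpha=w*(\bar\psi e_\alpha)$, which is a bounded function, we obtain
\begin{equation}
\partial_\alpha\rho_t=|e_\alpha\rangle\langle\psi|-it\big[h_\psi,|e_\alpha\rangle\langle\psi|\big]-it\,[W_\alpha,P]+o(t). \label{deriv}
\end{equation}
Since $\rho_t=P+O(t)$, its leading eigenvector can be chosen as $f_t=\psi+O(t)$. Let $Q_t=1-|f_t\rangle\langle f_t|$. Then $a_\alpha\to e_\alpha$, so that $\mu\to1$.

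To find $b_\alpha$, take the adjoint of Eq.~(\ref{deriv}). The first term contributes $Q_t\psi\,\langle e_\alpha|f_t\rangle=O(t^2)$. In the other terms we may replace $f_t$ by $\psi$ and $Q_t$ by $Q$. The second term then vanishes, because $Q\psi=0$ and $\langle e_\alpha|\psi\rangle=0$. The third gives
\begin{equation*}
b_\alpha=-it\,Q\,\overline{W}_\alpha\psi+o(t)=-it\,K\bar e_\alpha+o(t).
\end{equation*}
By Eq.~(\ref{trace}),
\begin{equation*}
t^2\sum_{\alpha=1}^r\|K\bar e_\alpha\|^2+o(t^2)\le\big(N-1+o(1)\big)\,\delta(\rho_t).
\end{equation*}
Divide by $t^2$ and let $t\to0$. Then let the $e_\alpha$ exhaust an orthonormal basis of $\psi^\perp$ contained in $H^2$. The sum tends to $\kappa^2$, which proves the inequality in Eq.~(\ref{short}).

\emph{The value for NNG.} The vector $\Psi_0=\psi^{\otimes N}$ lies in the domain of $H_N$, so Eq.~(\ref{NNG}) can be differentiated at $t=0$. Since $\Tr_2[w(x_1-x_2),P\otimes P]=[u_\psi,P]$, this gives Eq.~(\ref{first}). Use $f=e^{-ith_\psi}\psi$ as a trial vector in the definition of $\delta$, and let a subscript denote the replica on which an operator acts. Then
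\begin{equation*}
\delta\big(\rho_t^{\NNG}\big)\le\big\|Q_1\,e^{ith_{\psi,1}}e^{-itH_N}\Psi_0\big\|^2=t^2\big\|Q_1(H_N-h_{\psi,1})\Psi_0\big\|^2+o(t^2).
\end{equation*}
The projection $Q_1$ removes the terms that do not act on the first replica. Moreover $P_i\,w(x_1-x_i)P_i=u_\psi(x_1)P_i$. Hence
\begin{equation*}
Q_1(H_N-h_{\psi,1})\Psi_0=\frac1{N-1}\sum_{i=2}^NQ_1Q_i\,w(x_1-x_i)\Psi_0 .
\end{equation*}
The $N-1$ vectors in the sum are orthogonal and each has norm $\kappa$. So $\delta(\rho_t^{\NNG})\le\kappa^2t^2/(N-1)+o(t^2)$, and the lower bound gives equality.

\section{Proof of Eqs.~(\ref{generic})--(\ref{attain})}\label{appC}

\subsection{The linearized flow}

Let $\xi_t$ be the derivative of $\phi_t$ along $\psi_z$, for real $z$ and $e\in H^1\cap\psi^\perp$. It satisfies $i\dot\xi=h_\phi\xi+2\big(w*\mathrm{Re}\,\bar\phi\xi\big)\phi$. Put $q_t=1-|\phi_t\rangle\langle\phi_t|$ and $\eta=q_t\xi$. Conservation of the norm gives $\mathrm{Re}\langle\phi|\xi\rangle=0$, so that $\mathrm{Re}\,\bar\phi\xi=\mathrm{Re}\,\bar\phi\eta$. Using $i\dot q_t=[h_\phi,q_t]$ we find
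\begin{equation}
i\dot\eta=(h_\phi+K_1)\eta+K_2\bar\eta,\qquad\eta_t=A_te+B_te . \label{lin}
\end{equation}
Here $K_1=q_t\tilde K_1q_t$, where $\tilde K_1$ has kernel $\phi_t(x)w(x-y)\bar\phi_t(y)$, and $K_2$ has kernel $(q_t\otimes q_t)[\phi_t(x)w(x-y)\phi_t(y)]$. Both are Hilbert-Schmidt operators, because $w^2\le C(1-\nabla^2)$. By Duhamel's formula, $A_t$ and $B_t$ are bounded and $B_t$ is Hilbert-Schmidt.

\subsection{Lower bounds}

Write $P_t(\psi)=|\phi_t\rangle\langle\phi_t|$. Take orthonormal vectors $e_1,\dots,e_r\in H^1\cap\psi^\perp$, and regard all quantities as functions of $z$ through Eq.~(\ref{chart}). Let $D$ be a closed ball centered at $z=0$. Suppose that, along an infinite sequence of values of $N$ and at all points of $D$,
\begin{equation}
\delta(\rho_N)\le\frac cN,\qquad\|\rho_N-P_t\|\le\frac1{10},\qquad\rho_N\to P_t . \label{hyp}
\end{equation}
We claim that
\begin{equation}
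\sum_{\alpha=1}^r\|B_te_\alpha\|^2\le c . \label{claim}
\end{equation}

Shrink $D$ so that $\|P_t(z)-P_t(0)\|\le1/10$ on it, and take $N\ge10c$. The leading eigenvalue $\lambda=1-\delta$ of $\rho_N(z)$ is then simple and isolated. Its projection $\Pi$ is smooth in $z$, and $\|\Pi-\rho_N\|=\delta$. Put $Q=1-\Pi$.

At any point $z$, the derivative $\partial_\alpha=\partial/\partial z_\alpha$ is the derivative of Section 4 in the direction of the component of $e_\alpha/\sqrt{1+|z|^2}$ orthogonal to $\psi(z)$. The Gram matrix of these directions does not exceed the identity. Eq.~(\ref{trace}) therefore gives, everywhere in $D$,
\begin{equation*}
\sum_\alpha\|\Pi(\partial_\alpha\rho_N)Q\|^2_{\HS}\le N\delta\le c .
\end{equation*}
Differentiating $\Pi\rho_N=\lambda\Pi$, we get $\Pi(\partial_\alpha\rho_N)Q=\Pi(\partial_\alpha\Pi)Q\,(\lambda-\rho_N)$. Since $\lambda-\rho_N\ge1-2\delta$ on the range of $Q$,
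\begin{equation}
\sum_\alpha\|\Pi(\partial_\alpha\Pi)Q\|^2_{\HS}\le\frac{c}{(1-2c/N)^2}. \label{proj}
\end{equation}

Let $f_0$ be the solution $\phi_t$ at $z=0$. We have $\|\Pi-P_t(0)\|\le3/10$, so $\langle f_0|\Pi|f_0\rangle\ge7/10$. The range of $\Pi$ is thus spanned by $f_0+y_N(z)$, where $y_N\perp f_0$ is smooth and $\|y_N\|^2\le3/7$. With $\bar\partial_\alpha=\partial/\partial\bar z_\alpha$, direct differentiation gives
\begin{equation}
\|\Pi(\partial_\alpha\Pi)Q\|^2_{\HS}=\frac{\|Q\,\bar\partial_\alpha y_N\|^2}{1+\|y_N\|^2}\ge\frac{\|\bar\partial_\alpha y_N\|^2}{(1+\|y_N\|^2)^2}. \label{affine}
\end{equation}
In the last step we used $\|Qg\|^2=\|g\|^2-|\langle y_N|g\rangle|^2/(1+\|y_N\|^2)$ for $g\perp f_0$.

By Eq.~(\ref{hyp}), $y_N$ converges pointwise and boundedly to the smooth function $y=\phi_t/\langle f_0|\phi_t\rangle-f_0$. By Eqs.~(\ref{proj}) and (\ref{affine}), the derivatives $\bar\partial_\alpha y_N$ are bounded in $L^2(D;\cH)$, so they converge weakly to $\bar\partial_\alpha y$. Weak lower semicontinuity of the norm gives, for every ball $D'\subset D$,
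\begin{equation*}
\int_{D'}\sum_\alpha\|\bar\partial_\alpha y\|^2\le c\int_{D'}\big(1+\|y\|^2\big)^2 .
\end{equation*}
Divide by the volume of $D'$ and shrink it to the origin. There $y=0$ and $\bar\partial_\alpha y=B_te_\alpha$, so Eq.~(\ref{claim}) follows. Since $H^1\cap\psi^\perp$ is dense in $\psi^\perp$, the supremum of the left side of Eq.~(\ref{claim}) over all finite orthonormal families is $\beta_t(\psi)$.

To prove Eq.~(\ref{minimax}), let $c$ be any number larger than its left side, if this is finite. Along a subsequence, $N\delta\le c$ on $O$. For any family $e_\alpha$, choose $D$ so that its image lies in $O$. This image is compact, so Eq.~(\ref{hyp}) holds for large $N$, and we conclude that $\beta_t(\psi)\le c$. For the infidelity version, note that the bound $1-\langle\phi_t|\rho_N|\phi_t\rangle\le c/N$ on $O$ implies all three conditions in Eq.~(\ref{hyp}) for large $N$.

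To prove Eq.~(\ref{generic}), consider for rational $c$ and integer $L$ the closed sets
\begin{equation*}
F_{c,L}=\Big\{\psi\in X:\ N\delta(\rho_N(\psi))\le c\ \text{ and }\ \|\rho_N(\psi)-P_t(\psi)\|\le\tfrac1{10}\ \text{ for all }N\ge L\Big\}.
\end{equation*}
By the claim, $\beta_t\le c$ at every interior point of $F_{c,L}$. If Eq.~(\ref{generic}) fails at $\psi$, then $\psi\in F_{c,L}$ for some $L$ and some rational $c<\beta_t(\psi)$. Hence $\psi$ lies on the boundary of $F_{c,L}$. There are countably many such boundaries and each is nowhere dense, so the exceptional set is meager.

\subsection{The value for NNG}

In this subsection we adopt the phase convention of Ref.~\cite{LNS}, where a real function of time is subtracted from $h_\phi$. This multiplies $\phi_t$, $A_t$ and $B_t$ by a common phase, and preserves the form of Eq.~(\ref{lin}). Write
\begin{equation*}
e^{-itH_N}\psi^{\otimes N}=\sum_{k=0}^N\phi_t^{\otimes(N-k)}\otimes_s\chi^{(k)} .
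\end{equation*}
The components $\chi^{(k)}$ form a unit vector $\chi_N$ in the Fock space over $\phi_t^\perp$, whose number operator we call $\cN$. With $\rho=\rho_t^{\NNG}(\psi)$, $F=\langle\phi_t|\rho|\phi_t\rangle$ and $g\perp\phi_t$, one has \cite{LNS}
\begin{equation}
N(1-F)=\langle\chi_N|\cN|\chi_N\rangle,\qquad N\langle g|\rho|\phi_t\rangle=\langle\chi_N|\sqrt{N-\cN}\,a(g)|\chi_N\rangle . \label{exc}
\end{equation}
We use two published results, both valid for $w^2\le C(1-\nabla^2)$ and $\psi\in X$.

(a) By Theorem 1 of Ref.~\cite{LNS}, $\|\chi_N-\Phi_t\|\to0$. Here $\Phi_t=\mathbb U_t|0\rangle$ is the vacuum evolved by the Bogoliubov Hamiltonian
\begin{equation*}
\mathbb H(t)=\int a_x^\dagger(h_\phi+K_1)a_x\,dx+\frac12\iint\big(K_2(x,y)\,a_x^\dagger a_y^\dagger+\text{h.c.}\big)\,dx\,dy .
\end{equation*}
The vector $\Phi_t$ has components with even particle number only.

(b) By the a priori estimate of Ref.~\cite[Sec.~2.1]{MPP}, applied to product initial data, the expectation of $q_t^{\otimes k}$ on $k$ of the replicas is $O(N^{-k})$. Taking $k=1,2$, we see that $\|\cN\chi_N\|$ is bounded uniformly in $N$.

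Together, (a) and (b) give $N(1-F)\to\langle\Phi_t|\cN|\Phi_t\rangle$. To evaluate this limit, recall that $\mathbb U_t$ implements a Bogoliubov transformation (see e.g.\ Refs.~\cite{BPPS,NN}). We identify it as follows. For $S(\eta)=a^\dagger(\eta)-a(\eta)$, the commutation relations show that $i\,\frac{d}{dt}S(\eta_t)=[\mathbb H,S(\eta_t)]$ when $\eta_t$ solves Eq.~(\ref{lin}). Thus $\mathbb U_tS(e)\mathbb U_t^\dagger=S(A_te+B_te)$. For $g\perp\phi_t$, write $\mathbb U_t^\dagger a(g)\mathbb U_t=a(g')+a^\dagger(g'')$ with $g',g''\perp\psi$. Commuting with $S(e)$ gives
\begin{equation*}
\langle g'|e\rangle+\langle e|g''\rangle=\langle g|A_te\rangle+\langle g|B_te\rangle .
\end{equation*}
The parts antilinear in $e$ must agree, so $\|a(g)\Phi_t\|^2=\|g''\|^2=\sum_\alpha|\langle g|B_te_\alpha\rangle|^2$. Summing over an orthonormal basis of $\phi_t^\perp$, we obtain $\langle\Phi_t|\cN|\Phi_t\rangle=\beta_t(\psi)$. This is the second equality in Eq.~(\ref{attain}).

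It remains to compare $\delta$ with $1-F$. The operator in the second formula of Eq.~(\ref{exc}) connects even with odd particle numbers. The odd part $\chi_N^{\rm odd}$ tends to zero by (a). Hence, by (b),
\begin{equation*}
\|q_t\rho\,\phi_t\|\le\frac2{\sqrt N}\,\|\chi_N^{\rm odd}\|\,\|(\cN+1)^{1/2}\chi_N\|=o(N^{-1/2}).
\end{equation*}
For $F>1/2$, the eigenvalue equation of $\rho$, written in blocks with respect to $\phi_t$ and $\phi_t^\perp$, gives
\begin{equation*}
0\le\|\rho\|-F\le\frac{\|q_t\rho\,\phi_t\|^2}{2F-1}=o(1/N).
\end{equation*}
So $\delta=1-F+o(1/N)$, and Eq.~(\ref{attain}) is proved.

\section{Proof of Eqs.~(\ref{vmax}) and (\ref{gauss})}\label{appD}

Now $\cH=\mathbb C^d$. Let $V_l=(\langle l|\otimes1)V_t$, and let $a_l:\mathcal S_N\to\mathcal S_\nu$ be the annihilation operator of site $l$. The condition $\rho_{ll}=p_l$ says that $V_l^\dagger V_l$ and $a_l^\dagger a_l/N$ have the same expectation in every $\psi^{\otimes N}$. By polarization the two operators coincide. Since $a_l$ is onto, $V_l=T_la_l/\sqrt N$ for an isometry $T_l:\mathcal S_\nu\to\mathcal K$. Conversely, any choice of isometries $T_l$ defines an admissible theory, because $\sum_la_l^\dagger a_l=N$.

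From $a_l\psi^{\otimes N}=\sqrt N\,\psi_l\,\psi^{\otimes\nu}$ we get
\begin{equation*}
\cV(\psi)=e^{it\,v\cdot p}\,\langle\psi^{\otimes\nu}|T_k^\dagger T_j|\psi^{\otimes\nu}\rangle .
\end{equation*}
Averaging over the phases leaves only the diagonal elements in the basis of occupation numbers:
\begin{equation*}
\langle\cV\rangle=\sum_m\langle m|T_k^\dagger T_j|m\rangle\int dp\;\pi(p)\,\mathcal M(m|p)\,e^{it\,v\cdot p}.
\end{equation*}
These elements have modulus at most one. They can be made arbitrary phases by taking $\mathcal K=\mathcal S_\nu$, $T_k=1$ and $T_j$ a diagonal unitary. This proves Eq.~(\ref{vmax}).

Let $J=\binom{\nu+d-1}{d-1}$ be the number of occupation vectors. Then $J\mathcal M(m|p)\,dp$ is the Dirichlet distribution with parameters $m_l+1$. Denoting its expectation by $\mathbb E_m$,
\begin{equation}
\cV_{\max}=\frac1J\sum_m\Big|\mathbb E_m\Big[\pi(p)\,e^{is\sqrt\nu\;v\cdot(p-m/\nu)}\Big]\Big| . \label{dir}
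\end{equation}
Under $\mathbb E_m$ one can write $p_l=\Gamma_l/\sum_{l'}\Gamma_{l'}$, with independent Gamma variables of shapes $m_l+1$. Suppose that $m/\nu$ tends to an interior point $x$ of the simplex. By the central limit theorem for the $\Gamma_l$, the vector $\sqrt\nu\,(p-m/\nu)$ tends in law to a centered Gaussian with covariance $x_l\delta_{ll'}-x_lx_{l'}$. Since $\pi$ is continuous, the corresponding term of Eq.~(\ref{dir}) tends to $\pi(x)\,e^{-s^2\sigma^2(x)/2}$.

This holds along every such sequence $m/\nu\to x$, and all the terms are bounded by $\max\pi$. Moreover, the points $m/\nu$ become uniformly distributed on the simplex, whose boundary has measure zero. Hence $\cV_{\max}$ tends to the integral in Eq.~(\ref{gauss}).

For NNG, Eq.~(\ref{lump}) gives
\begin{equation*}
\cV^{\NNG}=\Big(\sum_lp_l\,e^{-is(v_l-v\cdot p)/\sqrt\nu}\Big)^{\nu}=\Big(1-\frac{s^2\sigma^2(p)}{2\nu}+O(\nu^{-3/2})\Big)^{\nu}\longrightarrow e^{-s^2\sigma^2(p)/2},
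\end{equation*}
uniformly in $p$. Its average therefore has the same limit.

\end{appendices}

\end{document}
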